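\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}(3,\C)}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sl}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Two Discriminants and Pairs of Unimodular Matrices]{Two Discriminants and the Invariants of Pairs of $3\times3$ Unimodular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be the quotient of $\SL\times\SL$ by simultaneous conjugation. Lawton proved that $\X$ is an explicit hypersurface of degree $6$ in $\C^9$ which maps onto $\C^8$. We give a short proof from first principles. Diagonalizing one matrix expresses any invariant in nine traces, with a power of the discriminant of that matrix as denominator. The same holds for the other matrix, and the two discriminants are coprime, so there is no denominator. The defining relation is derived by hand in closed form.
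\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary derivation of the generators and the defining relation of the ring
$$\C[\SL\times\SL]^{\SL}.$$

The presentation in question is due to Lawton \cite{L}, with parts found earlier by Wen \cite{We} and Sikora \cite{Si}. Lawton starts from the theorem of Procesi and Razmyslov that traces generate the invariants. He shortens words with polarized Cayley--Hamilton identities, and extracts the relation from a $9\times9$ determinant by computer, adapting an argument of Nakamoto \cite{N}.

One can also pass through pairs of arbitrary $3\times3$ matrices, whose invariants were determined by Teranishi \cite{T}, with the relation found in \cite{N}. Aslaksen, Drensky and Sadikova \cite{ADS} obtain a shorter relation and check it with Maple. Domokos and Drensky \cite{DD} derive the relation from Aronhold's invariants of ternary cubics. Both papers rest on Teranishi's structure theorem.

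Our proof of the presentation uses none of these results. It needs the cofactor formula, Lagrange interpolation, the theorem on symmetric polynomials and unique factorization. Lemma \ref{local} describes the invariants after inverting the discriminant of the first matrix. Proposition \ref{free} removes the denominator by exchanging the two matrices. This gives Theorem \ref{main}, which is Lawton's theorem, and Lemma \ref{PQ} supplies a compact formula for the relation. The same coordinates exhibit the singular points of $\X$ without a Jacobian computation (Theorem \ref{sing}).

Several ingredients are classical. Diagonalizing one matrix and taking cycle monomials in the other is the method of Procesi \cite{P} and Formanek \cite{F} for the \emph{field} of invariants. Cunha and Gusevskii \cite{CG} recover diagonal entries from traces as in our Lemma \ref{diag}. It is well known that transposition exchanges the two commutator traces, and it is standard in invariant theory to discard a set of codimension two (see \cite{PV}). What we have not found in the literature is the use of the two discriminants to pass from the field to the ring, and the derivation of the relation in Section \ref{compute}.

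\section{Invariants of Pairs}

Put $\G=\SL$ and let $\C[\X]=\C[\G\times\G]^{\G}$ be the ring of regular functions of $(x,y)\in\G\times\G$ that are invariant under simultaneous conjugation. It is a domain, because $\G\times\G$ is irreducible. It contains
\begin{align*}
a&=\tr x, & b&=\tr y, & c&=\tr xy, & d&=\tr xy^{-1},\\
\bar a&=\tr x^{-1}, & \bar b&=\tr y^{-1}, & \bar c&=\tr x^{-1}y^{-1}, & \bar d&=\tr x^{-1}y,
\end{align*}
which we call \emph{the eight traces}, as well as
$$t=\tr xyx^{-1}y^{-1},\qquad \bar t=\tr yxy^{-1}x^{-1},\qquad w=t-\bar t.$$
The bar is only a label. In \cite{L} the functions $a,b,c,d,t$ are called $t_{(1)},\dots,t_{(5)}$, and the barred ones $t_{(-1)},\dots,t_{(-5)}$. Let $R$ be the subalgebra generated by the eight traces.

Two involutions act on $\C[\X]$. \emph{Transposition} $(x,y)\mapsto(x^{\mathsf T},y^{\mathsf T})$ reverses words under the trace, so it fixes each of the eight traces. The \emph{exchange} $(x,y)\mapsto(y,x)$ permutes the eight traces. Both interchange $t$ and $\bar t$, and so send $w$ to $-w$.

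The characteristic polynomial of $x$ and its discriminant are
$$\chi(z)=z^3-az^2+\bar az-1,\qquad \delta=a^2\bar a^2-4a^3-4\bar a^3+18a\bar a-27.$$
Let $\Sl$ be the set of pairs in which $x=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$ with distinct $\lambda_i$. A pair with $\delta\ne0$ is conjugate to a point of $\Sl$, with the eigenvalues of $x$ in any order we like. Such pairs are dense, so identities between invariants can be checked on $\Sl$.

\section{Identities for a Diagonal Matrix}

In this section we work on $\Sl$. Throughout the paper $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and sums run over the three such permutations. With $\Delta=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)$ we have
\begin{equation}\label{vdm}
\Delta^2=\delta,\qquad \chi'(\lambda_i)(\lambda_j-\lambda_k)=-\Delta,\qquad \chi'(\lambda_1)\chi'(\lambda_2)\chi'(\lambda_3)=-\delta.
\end{equation}

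\subsection{Diagonal entries}
Write $\xi_i=y_{ii}$ and $\eta_i=(y^{-1})_{ii}$, and define $f,g\in R[z]$ by
$$f(z)=b(z^2-az)+cz+\bar d,\qquad g(z)=\bar b(z^2-az)+dz+\bar c.$$

\begin{lem}\label{diag}
$f(\lambda_i)=\chi'(\lambda_i)\,\xi_i$ and $g(\lambda_i)=\chi'(\lambda_i)\,\eta_i$.
\end{lem}

\begin{proof}
We have $b=\sum\xi_i$, $c=\sum\lambda_i\xi_i$ and $\bar d=\sum\lambda_i^{-1}\xi_i$. Since $(z-\lambda_j)(z-\lambda_k)=z^2-az+\lambda_iz+\lambda_i^{-1}$, this gives $f(z)=\sum\xi_i(z-\lambda_j)(z-\lambda_k)$. Put $z=\lambda_i$. For $g$, replace $y$ by $y^{-1}$.
\end{proof}

\subsection{Cycles}
By the cofactor formula,
\begin{equation}\label{two}
n_i:=y_{jk}y_{kj}=\xi_j\xi_k-\eta_i.
\end{equation}
Put $m_i=\xi_i\eta_i$ and
\begin{gather*}
s=\sum m_i,\qquad \sigma=\sum m_jm_k,\qquad \xi=\xi_1\xi_2\xi_3,\qquad \eta=\eta_1\eta_2\eta_3,\\
u=y_{12}y_{23}y_{31}-\xi,\qquad v=y_{21}y_{32}y_{13}-\xi.
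\end{gather*}

\begin{lem}\label{cycles}
Let $\gamma_k=\lambda_i/\lambda_j+\lambda_j/\lambda_i$. Then
\begin{gather}
u+v=1-s,\qquad uv=\sigma-\xi-\eta,\label{uv}\\
w=\Delta(u-v),\qquad t+\bar t=\sum\gamma_k+\sum m_k(2+\gamma_k-\gamma_i-\gamma_j).\label{tt}
\end{gather}
\end{lem}

\begin{proof}
The cofactor formula gives $(y^{-1})_{ji}=y_{jk}y_{ki}-y_{ji}y_{kk}$. With \eqref{two}, and the same computation for $y^{\mathsf T}$, we get
$$y_{ij}(y^{-1})_{ji}=u+m_k,\qquad y_{ji}(y^{-1})_{ij}=v+m_k.$$
So $(yy^{-1})_{11}=1$ reads $u+v=1-s$. Next,
$$(u+\xi)(v+\xi)=n_1n_2n_3=\xi^2-\xi s+\sigma-\eta,$$
which gives the value of $uv$.

Let $\alpha=\sum\lambda_i/\lambda_j$ and $\beta=\sum\lambda_j/\lambda_i$. Then $\alpha+\beta=\sum\gamma_k$, and $\alpha-\beta=\Delta$ because $\lambda_1\lambda_2\lambda_3=1$. The trace $t$ is the sum of the nine terms $(\lambda_p/\lambda_q)\,y_{pq}(y^{-1})_{qp}$, so
$$t=\alpha u+\beta v+\sum m_k(1+\gamma_k).$$
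Transposition gives $\bar t$, with $u$ and $v$ interchanged. Subtracting and adding, and using $u+v=1-s$, we obtain \eqref{tt}.
\end{proof}

\section{The Ring $\C[\G\times\G]^{\G}$}

\subsection{Independence and generation}

\begin{lem}\label{indep}
The eight traces are algebraically independent, and $1,w$ are linearly independent over $R$.
\end{lem}

\begin{proof}
Fix values of $a,\bar a$ with $\delta\neq0$, and let $x$ be a diagonal matrix with these traces. Choose any numbers $\xi_i,\eta_i$ for which the three numbers $n_i=\xi_j\xi_k-\eta_i$ are nonzero. Choose $U\ne0$ solving the quadratic equation
$$\xi-\sum\xi_in_i+U+n_1n_2n_3/U=1.$$
The left side is the determinant of
$$y=\begin{pmatrix}\xi_1&1&n_2/U\\ n_3&\xi_2&1\\ U&n_1&\xi_3\end{pmatrix}.$$
So $y\in\G$, and $y^{-1}$ has diagonal $(\eta_i)$. By Lemma \ref{diag}, the linear map from $(\xi_i,\eta_i)$ to the remaining six traces is injective, hence invertible. These six traces therefore take a dense set of values in $\C^6$. This holds whenever $\delta\ne0$, so no nonzero polynomial vanishes on the eight traces.

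If $A+Bw=0$ with $A,B\in R$, transposition gives $A-Bw=0$, so $A=Bw=0$. Finally $w\neq0$, as \eqref{tt} shows when $y$ is a cyclic permutation matrix. Hence $B=0$.
\end{proof}

\begin{lem}\label{local}
For each $F\in\C[\X]$ there is $N\geq 0$ with $\delta^NF\in R+Rw$.
\end{lem}

\begin{proof}
On $\Sl$, write $F$ as a polynomial in the $\lambda_i$ and the entries of $y$. Averaging over conjugation by diagonal unitary matrices leaves $F$ unchanged. It keeps only the monomials in which each index occurs equally often as a row index and as a column index. Viewed as a directed graph on $\{1,2,3\}$, such a monomial splits into cycles, and the cycles are $\xi_i$, $n_i$, $u+\xi$ and $v+\xi$.

By \eqref{two} and \eqref{uv}, the functions $n_i$, $u+v$ and $(u-v)^2$ are polynomials in the $\xi_i,\eta_i$. Thus $F=A_0+B_0(u-v)$ on $\Sl$, where $A_0$ and $B_0$ are polynomials in the $\lambda_i,\xi_i,\eta_i$. Now substitute
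$$\xi_i=f(\lambda_i)/\chi'(\lambda_i),\qquad \eta_i=g(\lambda_i)/\chi'(\lambda_i),\qquad u-v=w/\Delta.$$
All these denominators divide $\delta$, by \eqref{vdm}. Hence, for some $N$ and some $A_1,B_1\in R[z_1,z_2,z_3]$,
$$\delta^NF=A_1(\lambda_1,\lambda_2,\lambda_3)+B_1(\lambda_1,\lambda_2,\lambda_3)\,w.$$
Apart from the $\lambda_i$, everything in this identity is invariant. It therefore holds at every pair with $\delta\ne0$, for all six orderings of the eigenvalues of $x$. Averaging over the orderings makes $A_1$ and $B_1$ symmetric. Their values then lie in $R$, since the elementary symmetric functions of the $\lambda_i$ are $a,\bar a,1$. By density the resulting identity holds everywhere.
\end{proof}

\begin{prop}\label{free}
$\C[\X]=R\oplus Rw$.
\end{prop}

\begin{proof}
Let $F\in\C[\X]$, and let $\delta'$ be the discriminant of $y$. By Lemma \ref{local} and its image under the exchange, for large $N$ we have
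$$\delta^NF=A+Bw,\qquad \delta'^NF=A'+B'w$$
with $A,B,A',B'\in R$. By Lemma \ref{indep}, $\delta'^NA=\delta^NA'$ and $\delta'^NB=\delta^NB'$ in the polynomial ring $R$. But $\delta$ involves only the variables $a,\bar a$, and $\delta'$ only $b,\bar b$, so they are coprime. Hence $\delta^N$ divides $A$ and $B$, and $F\in R+Rw$. The sum is direct by Lemma \ref{indep}.
\end{proof}

\subsection{The hypersurface}
By Proposition \ref{free}, the invariants fixed by transposition are exactly the elements of $R$. In particular
$$P:=t+\bar t\qquad\text{and}\qquad Q:=t\,\bar t$$
are polynomials in the eight traces. They are written out in Lemma \ref{PQ}.

\begin{thm}[Lawton]\label{main}
The eight traces are algebraically independent, and together with $t$ they generate $\C[\X]$. The map $T\mapsto t$ induces an isomorphism
$$\C[a,\bar a,b,\bar b,c,\bar c,d,\bar d][T]\big/(T^2-PT+Q)\;\cong\;\C[\X].$$
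Thus $\X$ is a hypersurface of degree $6$ in $\C^9$. The eight traces map it onto $\C^8$, generically two-to-one.
\end{thm}

\begin{proof}
Independence is Lemma \ref{indep}. Since $w=2t-P$, Proposition \ref{free} shows that $1,t$ is a basis of $\C[\X]$ over $R$. Also $t^2-Pt+Q=0$. So the map is well defined and sends the basis $1,T$ to a basis.

A monic quadratic has a root over every point of $\C^8$. It has two roots off the zero set of $P^2-4Q=w^2$, which is a nonzero polynomial. Finally, $\deg P=4$ and $\deg Q=6$ by Lemma \ref{PQ} below.
\end{proof}

\subsection{Singular points and minimality}
Call a pair \emph{block diagonal} if both matrices have diagonal blocks of sizes $2$ and $1$, in this order, and zeros elsewhere.

\begin{thm}[Lawton]\label{sing}
The singular locus of $\X$ is the image of the block diagonal pairs. In particular, $\C[\X]$ cannot be generated by fewer than nine elements.
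\end{thm}

\begin{proof}
Take a block diagonal pair with $\delta\ne0$, and conjugate within the blocks so that it lies in $\Sl$. Near its image the $\lambda_i$ are analytic functions of $a,\bar a$. By Lemma \ref{diag}, we may use $a,\bar a,\xi_i,\eta_i$ and $w=2T-P$ as local analytic coordinates on $\C^9$. Put $\ell=1-s+2\xi$, the sum of the two $3$-cycles $u+\xi$ and $v+\xi$. Their product is $n_1n_2n_3$, so \eqref{tt} gives
$$4(T^2-PT+Q)=w^2-\delta\,(\ell^2-4n_1n_2n_3).$$
(This holds over the dense set of values attained in Lemma \ref{indep}, hence identically.) At our point $w=\ell=n_1=n_2=0$, so the equation vanishes to second order and the point is singular. The singular locus is closed, and pairs with $\delta\neq0$ are dense among block diagonal pairs. So all block diagonal pairs have singular image.

A domain of dimension $8$ generated by eight elements is a polynomial ring, and its variety is smooth. So nine generators are needed.

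For the converse inclusion only, we use the same two general facts as \cite{L}. Every point of $\X$ is the image of a completely reducible pair, and the image of an irreducible pair is a smooth point (the latter by Luna's slice theorem \cite{Lu}). A completely reducible pair that is not irreducible is conjugate to a block diagonal one.
\end{proof}

\subsection{Computing $P$ and $Q$}\label{compute}
Let $r(z)=r_2z^2+r_1z+r_0$ be the remainder of $fg$ on division by $\chi$. Modulo $\chi$ we have $z^3=az^2-\bar az+1$ and $z^4=(a^2-\bar a)z^2+(1-a\bar a)z+a$, which gives
\begin{align*}
r_0&=\bar c\bar d+bd+\bar bc-ab\bar b,\\
r_1&=b\bar b+c\bar c+d\bar d-ab\bar c-a\bar b\bar d-\bar abd-\bar a\bar bc+a\bar ab\bar b,\\
r_2&=cd+b\bar c+\bar b\bar d-\bar ab\bar b.
\end{align*}
Let $\Phi(p,q,h)$ be the product of the values of $p(z^2-az)+qz+h$ at the three roots of $\chi$. This is the determinant of multiplication by that polynomial modulo $\chi$. In the basis $1,\ z,\ z^2-az$ we find
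\begin{align*}
\Phi(p,q,h)&=\det\begin{pmatrix}h&q&p\\ p&h+aq-\bar ap&q\\ q-ap&p-\bar aq&h-\bar ap\end{pmatrix}\\
&=p^3+q^3+h^3-3pqh+a(p^2h+qh^2-2pq^2)\\
&\qquad+\bar a(p^2q+q^2h-2ph^2)+a^2p^2q+\bar a^2p^2h-a\bar a(p^3+pqh).
\end{align*}

\begin{lem}\label{PQ}
We have $P=r_1+a\bar a-3$ and
\begin{align*}
Q={}&\Phi(b,c,\bar d)+\Phi(\bar b,d,\bar c)+r_0r_2+(a^2-3\bar a)r_0+(\bar a^2-3a)r_2\\
&+(a\bar a-6)r_1+a^3+\bar a^3-6a\bar a+9.
\end{align*}
In particular $\deg P=4$ and $\deg Q=6$.
\end{lem}

\begin{proof}
We work on $\Sl$. By Lemma \ref{diag}, $r(\lambda_i)=\chi'(\lambda_i)^2m_i$, so Lagrange interpolation gives
\begin{equation}\label{lag}
r(z)=\sum\chi'(\lambda_i)\,m_i\,(z-\lambda_j)(z-\lambda_k).
\end{equation}
Since $\gamma_k=\lambda_k(\lambda_i^2+\lambda_j^2)$, we have $-(\lambda_i+\lambda_j)\chi'(\lambda_k)=2+\gamma_k-\gamma_i-\gamma_j$. So the last sum in \eqref{tt} is $r_1$. As $\sum\gamma_k=a\bar a-3$, this proves the formula for $P$.

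By Lemma \ref{cycles},
\begin{equation}\label{fourQ}
4Q=P^2-w^2=P^2-\delta+2\delta s-\delta(s^2-4\sigma)-4\delta\xi-4\delta\eta.
\end{equation}
We express the last four terms in traces.

First, Lemma \ref{diag} and \eqref{vdm} give
$$-\delta\xi=\Phi(b,c,\bar d),\qquad -\delta\eta=\Phi(\bar b,d,\bar c).$$

Second, any quadratic $\sum\mu_i(z-\lambda_j)(z-\lambda_k)$ has discriminant $\sum\nu_i^2-2\sum\nu_j\nu_k$, where $\nu_i=\mu_i(\lambda_j-\lambda_k)$. Indeed, the coefficient of $\mu_i^2$ on both sides is $(\lambda_j-\lambda_k)^2$, and that of $\mu_j\mu_k$ is $2(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)$. For \eqref{lag} we have $\nu_i=-\Delta m_i$ by \eqref{vdm}, so
$$\delta(s^2-4\sigma)=r_1^2-4r_0r_2.$$

Third, \eqref{vdm} gives $\delta m_i=(\lambda_j-\lambda_k)^2r(\lambda_i)$. The sums $\sum\lambda_i^e(\lambda_j-\lambda_k)^2$ for $e=0,1,2$ are the coefficients in
$$\delta s=2(a^2-3\bar a)r_0+(a\bar a-9)r_1+2(\bar a^2-3a)r_2.$$

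Substitute these expressions and $P=r_1+a\bar a-3$ into \eqref{fourQ}. The terms $r_1^2$ cancel, and $(a\bar a-3)^2-\delta=4(a^3+\bar a^3-6a\bar a+9)$. This is the formula for $Q$. Its part of highest degree is $a\bar ab\bar b\,(a\bar a+b\bar b)$, and that of $P$ is $a\bar ab\bar b$.
\end{proof}

Multiplying out gives the expanded polynomials $P$ and $Q$ printed in \cite{L}.

\section{Symmetry}

The dihedral symmetry observed in \cite{L} can be read off directly. The eight traces are the functions $\tr x^py^q$, where $(p,q)$ runs over the vertices and edge midpoints of the square $[-1,1]^2$. The exchange and the map $(x,y)\mapsto(x^{-1},y)$ act on these points by $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(-p,q)$. They therefore act on $R$ as the symmetry group of the square, of order $8$, by permuting the variables. Each of the two maps interchanges $t$ and $\bar t$, so this group fixes $P$ and $Q$.

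\end{document}
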